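\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Projectively induced cscK metrics]{Projectively Induced K\"ahler Metrics of Constant Scalar Curvature: Completeness and Classification without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C55, 32Q15, 53C24}
\keywords{K\"ahler immersion; constant scalar curvature K\"ahler metric; asymptotically conical metric; Burns--Simanca metric}

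\begin{abstract}
We prove that every germ of a complex submanifold of constant scalar curvature in a complex projective space, of finite or infinite dimension, extends to a complete one with bounded geometry. We then classify the non-compact complete examples which have an asymptotically conical end, or whose curvature decays faster than quadratically. In dimension at least two they are the flat space $\C^n$ and the blow-up of $\C^2$ at one point with a generalized Burns--Simanca metric. No symmetry is assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the results}

Let $\CP^N$, $N\le\infty$, be the projective space of a separable complex Hilbert space $H$, with the Fubini--Study metric $g_{FS}$. A holomorphic isometric immersion of a K\"ahler manifold $(M,g)$ into $\CP^N$ is called a \emph{K\"ahler immersion}, and when one exists $g$ is called \emph{projectively induced}. The theory begins with Calabi \cite{Ca} and is surveyed in \cite{LZ}. One of its central questions is which K\"ahler--Einstein metrics, and which metrics of constant scalar curvature (cscK), arise in this way.

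For finite $N$ all such metrics are expected to be locally homogeneous \cite{LZ,LSZ2}. This was recently confirmed for compact Einstein surfaces \cite{CL}. Two basic structural results are due to Hulin: an Einstein germ in $\CP^N$ extends to a complete immersed submanifold \cite{Hu1}, and a compact Einstein submanifold has positive Einstein constant \cite{Hu2}.

For $N=\infty$ there are many more examples. They include the flat metric $g_0$, all multiples of the hyperbolic metric, and non-homogeneous Einstein metrics of negative curvature \cite{LZ11}. There are also non-flat metrics of zero scalar curvature. For a positive integer $k$, restrict $g_0+kg_{FS}$ from $\C^2\times\CP^1$ to the blow-up $\widetilde{\C}^2$ of the origin. The result is the \emph{generalized Burns--Simanca metric} $g_{k,BS}$, with potential $|z|^2+k\log|z|^2$ off the exceptional curve. It is complete, scalar-flat and projectively induced. Other scalar-flat metrics have been tested one family at a time, in connection with the conjecture of \cite{LSZ1} on Ricci-flat metrics; see for instance \cite{LZZ,Ze}.

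This paper takes its lead from a theorem of Arezzo, Loi, Placini and Zedda \cite{ALPZ}, which completes the work of \cite{LSZ2}. They show that a $U(n)$-invariant projectively induced cscK metric of non-negative scalar curvature is a multiple of $g_{FS}$, or flat, or one of the $g_{k,BS}$. Their proof, like the tests just mentioned, rests on a reduction to one variable. But the Burns--Simanca metric belongs to a large class of scalar-flat metrics that look like a cone at infinity \cite{Le,Kr,CS,HL}. For a general member of this class no potential is known and no such reduction exists. Our aim is to dispense with the symmetry.

We say that a complete K\"ahler manifold $(M,g,J)$ has an \emph{asymptotically conical end} if the following data exist: a K\"ahler cone
\[
C=(0,\infty)\times\Sigma,\qquad g_C=dr^2+r^2g_\Sigma,
\]
with $\Sigma$ compact and connected, a number $\tau>0$, and a diffeomorphism $\iota$ of $\{r>1\}$ onto a neighbourhood of an end of $M$, such that
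\begin{equation}\label{AC}
|\nabla^j(\iota^*g-g_C)|+|\nabla^j(\iota^*J-J_C)|=O(r^{-\tau-j}),\qquad j\ge0 .
\end{equation}
The asymptotically locally Euclidean (ALE) case is $C=(\C^n\setminus\{0\})/\Gamma$, with $\Gamma$ finite.

\begin{theor}\label{main}
Let $(M,g)$ be a connected cscK manifold of complex dimension $n\ge2$ and scalar curvature $s$, with a K\"ahler immersion $\Phi\colon M\to\CP^N$, $N\le\infty$. Then the following hold:
\begin{enumerate}[1)]
\item There are a connected complete cscK manifold $\widehat M$ of dimension $n$, a K\"ahler immersion $\widehat\Phi\colon\widehat M\to\CP^N$ and a holomorphic local isometry $j\colon M\to\widehat M$ with $\Phi=\widehat\Phi\circ j$. The curvature of $\widehat M$ is bounded, and its injectivity radius is bounded below, in terms of $n$ and $s$ alone.
\item If $g$ is complete and has an asymptotically conical end, then $(M,g)$ is holomorphically isometric to one of the following:
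\begin{enumerate}[(2a)]
\item $(\C^n,g_0)$;
\item $(\widetilde{\C}^2,g_{k,BS})$, for some positive integer $k$.
\end{enumerate}
\item The conclusion of 2) also holds if $g$ is complete, $M$ is not compact, and $|\Rm|=O(d^{-2-\varepsilon})$ for some $\varepsilon>0$, where $d$ is the distance from a fixed point.
\end{enumerate}
\end{theor}

Part 1) extends the theorem of \cite{Hu1} from Einstein to cscK metrics, and from finite to infinite $N$. It shows that the completeness required in 2) and 3) can always be arranged. It applies, for instance, to every Bergman metric of constant scalar curvature. It fails for extremal metrics (Remark \ref{rmkext}).

Part 2) puts no condition on the cone, on the topology of $M$, or on its complex structure. Since its hypothesis is invariant under scaling, it excludes all multiples of every asymptotically conical scalar-flat metric that is not homothetic to one on the list. Part 3) assumes nothing about volume growth, so it also excludes collapsed ends, such as that of the Taub--NUT metric. Radial scalar-flat metrics with unbounded radial variable are asymptotically Euclidean, and the scalar-flat classification of \cite{ALPZ} is the $U(n)$-invariant case of Lemmas \ref{poly} and \ref{surf} below.

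Some condition at infinity is needed, as the examples in Section \ref{sec:decay} show. We do not classify the examples with non-decaying curvature. We also do not address the compact case, which is the subject of the homogeneity conjecture.

The proof of 1) is a majorant argument. By the Gauss equation the scalar curvature controls the second fundamental form, a fact also exploited in \cite{ALL}. We show that, when it is constant, it controls the whole Taylor series of the immersion. For 2), the immersion extends $g$ to a meromorphic form on $M\times\overline M$. We follow this form away from the diagonal by rotating one factor with the Reeb flow, a version of the classical method of complex scaling. This replaces the continuation in the radial variable used in \cite{ALPZ}. It forces the cone to be $\C^n$ and reduces the problem to one about polynomials.

\textbf{Organization of the paper:} Section \ref{sec:germs} proves part 1). Section \ref{sec:cone} contains the continuation argument and identifies the cone. Section \ref{sec:class} completes the proof of part 2). Section \ref{sec:decay} deduces part 3) and gives examples.

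\section{Extension of germs with constant scalar curvature}\label{sec:germs}

We write $\omega=\frac i2\partial\bar\partial\varphi$, $g_{i\bar j}=\varphi_{i\bar j}$ and $s=-g^{\bar ji}\partial_i\partial_{\bar j}\log\det g$. Thus $\CP^n$ has $s=n(n+1)$. Inner products are linear in the first entry.

Fix a point of $M$. After a unitary transformation of $H=\C\oplus\C^n\oplus H'$, and in suitable coordinates centred at that point,
\begin{equation}\label{graph}
\Phi(z)=[1,z,u(z)],\qquad u(0)=0,\quad du(0)=0,
\end{equation}
where $u$ is a holomorphic germ with values in $H'$. Subscripts on $u$ denote derivatives.

\begin{theor}\label{radius}
There are $\rho_0,C_0>0$, depending only on $n$ and $s$, with the following property. If the germ \eqref{graph} has constant scalar curvature $s$, then $u$ extends holomorphically to the polydisc of radius $\rho_0$, and $\|u_{ij}\|\le C_0$ there.
\end{theor}

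\begin{proof}
We divide the proof into three steps.

\medskip\noindent\emph{Step 1: the Gauss equation.}
Put
\[
\Theta=1+|z|^2+\|u\|^2,\qquad a_0=u-\sum_i z_iu_i,\qquad a_i=u_i .
\]
The vector $(1,z,u)$ and its first derivatives span the same space as the vectors $(e_\mu,a_\mu)$, $0\le\mu\le n$, where $e_\mu$ is the standard basis of $\C\oplus\C^n$. Let $(\Gamma^{\mu\nu})$ be the inverse of the Gram matrix $(\delta_{\mu\nu}+\langle a_\mu,a_\nu\rangle)$. The Gauss equation says that $b:=n(n+1)-s$ is the squared norm of the second fundamental form:
\[
b=\frac1\Theta\sum g^{\bar ki}g^{\bar lj}\Bigl(\langle u_{ij},u_{kl}\rangle-\sum_{\mu,\nu}\langle u_{ij},a_\mu\rangle\Gamma^{\mu\nu}\langle a_\nu,u_{kl}\rangle\Bigr).
\]
Here $\Theta^{-1}$, $g^{\bar ki}$ and $\Gamma^{\mu\nu}$ are universal rational functions of $z,\bar z$ and of the inner products among $u,u_1,\dots,u_n$. They are regular at the origin, with values $1$, $\delta_{ki}$ and $\delta_{\mu\nu}$. Expanding them, we obtain
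\begin{equation}\label{gauss}
\sum_{i,j}\|u_{ij}\|^2=b+\sum_{p\ge1}\mathcal R_p ,
\end{equation}
where $\mathcal R_p$ is a finite linear combination of terms $\langle h,h'\rangle$ of the following kind. Each of $h,h'$ is a tensor product containing exactly one second derivative of $u$. Together they contain $p$ further factors, each equal to some $z_i$, to $u$, or to some $u_i$. The absolute values of the coefficients of $\mathcal R_p$ add up to at most $C_1^p$. The constants $C_1,C_2,C_3$ in this proof depend only on $n$.

\medskip\noindent\emph{Step 2: a family of seminorms.}
Fix an integer $m\ge0$ and $0\le\rho\le1$. Let $w_\alpha=(1+|\alpha|)^n$. For a Hilbert space valued germ $h=\sum h_\alpha z^\alpha$ set
\[
\|h\|_\rho^2=\sum_{|\alpha|\le m}w_\alpha^2\|h_\alpha\|^2\rho^{2|\alpha|}.
\]
We have $w_{\alpha+\beta}\le2^n(w_\alpha+w_\beta)$ and $\sum w_\alpha^{-2}<\infty$. The inequalities of Young and Cauchy--Schwarz therefore give
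\[
\|h\otimes h'\|_\rho\le C_2\|h\|_\rho\|h'\|_\rho .
\]
On power series in $z,\bar z$ define the linear functional
\[
\Lambda\Bigl(\sum c_{\alpha\beta}z^\alpha\bar z^\beta\Bigr)=\sum_{|\alpha|\le m}w_\alpha^2c_{\alpha\alpha}\rho^{2|\alpha|}.
\]
It satisfies
\[
\Lambda(1)=1,\qquad\Lambda\langle h,h\rangle=\|h\|_\rho^2,\qquad|\Lambda\langle h,h'\rangle|\le\|h\|_\rho\|h'\|_\rho .
\]

\medskip\noindent\emph{Step 3: the estimate.}
Let $x(\rho)^2=\sum_{i,j}\|u_{ij}\|_\rho^2$. The function $x$ is continuous and $x(0)^2=b$. If $h(0)=0$, comparison of coefficients gives $\|h\|_\rho^2\le4^n\rho^2\sum_j\|\partial_jh\|_\rho^2$. Hence each of $z_i,u,u_i$ has seminorm at most $4^n\rho(1+x)$.

Apply $\Lambda$ to \eqref{gauss}. Only finitely many terms contribute, because $\mathcal R_p$ vanishes to order at least $p$. We get
\[
x^2\le b+x^2\sum_{p\ge1}\bigl(C_3\rho(1+x)\bigr)^p ,
\]
where we may take $C_3\ge1$. So $C_3\rho(1+x)\le1/3$ implies $x^2\le2b$.

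Let $\rho_0^{-1}=3C_3(2+\sqrt{2b})$. For $\rho\le\rho_0$, the inequality $x\le1+\sqrt{2b}$ thus implies $x\le\sqrt{2b}$. By continuity, $x(\rho_0)^2\le2b$. This bound does not depend on $m$. Letting $m\to\infty$ and using $\sum w_\alpha^{-2}<\infty$ again, we see that the series of $u_{ij}$ converges absolutely on the closed polydisc of radius $\rho_0$, with the required bound.
\end{proof}

\begin{proof}[Proof of 1) of Theorem \ref{main}]
Consider the set of all germs of $n$-dimensional complex submanifolds of $\CP^N$. Give it the topology in which the germs of one submanifold at its various points form an open set.

This space is Hausdorff. Indeed, suppose two germs cannot be separated. Then they have the same base point and the same tangent space, so they are graphs over the same small ball. The two graphing functions agree on an open set, and hence everywhere.

Let $j$ send $x\in M$ to the germ of $\Phi$ at $x$, and let $\widehat M$ be the connected component containing $j(M)$. It is a complex manifold with a tautological immersion $\widehat\Phi$. Its induced metric is real analytic, so it has constant scalar curvature $s$.

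By Theorem \ref{radius}, every point of $\widehat M$ is the centre of a chart of fixed size in which the metric is uniformly equivalent to $g_0$. By the Cauchy estimates, the derivatives of the metric are uniformly bounded on a smaller chart of fixed size. In particular, closed balls of a fixed radius are compact, so $\widehat M$ is complete. The bounds on the curvature and on the injectivity radius follow from the same charts.
\end{proof}

\begin{rmk}\label{rmkext}
Let $g$ be a radial extremal metric, not cscK, with a full K\"ahler immersion into $\CP^\infty$. Such metrics exist by \cite[Example 1]{LSZ2}. By \cite[Theorem 3.1 and Lemma 3.2]{ALPZ}, the momentum $y$ tends to $+\infty$, and its derivative with respect to $\log|z|^2$ is comparable to $y^3$. So $y=+\infty$ lies at finite distance. The scalar curvature is a non-constant affine function of $y$, so it blows up there, and $g$ has no complete extension.
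\end{rmk}

\section{The complexified metric along a conical end}\label{sec:cone}

Let $F$ denote local holomorphic lifts of $\Phi$ to $H$, and put $K(x,y)=\langle F(x),F(y)\rangle$. Take holomorphic coordinates $z$ near $x$ and $z'$ near $y$, and write $w=\bar z'$. Then $K$ is holomorphic in $(z,w)$, and
\[
\Omega=\sum_{i,j}\frac{\partial^2\log K}{\partial z_i\partial w_j}\,dz_i\wedge dw_j
\]
does not depend on the lifts. It is a closed meromorphic form on $M\times\overline M$, equal to $-2i\omega$ on the diagonal.

For a function $\psi(z,w)$ whose mixed Hessian $G=(\psi_{z_iw_j})$ is invertible, set
\[
\Sc(\psi)=-\sum_{i,j}G^{ji}\,\partial_{z_i}\partial_{w_j}\log\det G .
\]
This is unchanged by separate changes of the variables $z$ and $w$, and by adding to $\psi$ functions of $z$ alone or of $w$ alone. Also $\Sc(\lambda\psi)=\Sc(\psi)/\lambda$ for $\lambda\in\C^*$. We use the same notation for smooth complex valued functions on the slice $w=\bar z$.

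In parts 2) and 3) the curvature tends to zero along an end, so $s=0$. Since $M\times\overline M$ is connected, it follows that
\begin{equation}\label{polar}
\Sc(\log K)=0\quad\text{on }M\times\overline M .
\end{equation}

\begin{lem}\label{analytic}
For every $A>0$ there are $c,A'>0$, depending only on $n$ and $A$, with the following property. Let $\psi$ be a smooth complex valued function on the unit ball of $\C^n$ such that
\[
\|\psi\|_{C^5}\le A,\qquad \operatorname{Re}\sum\psi_{i\bar j}\xi_i\bar\xi_j\ge|\xi|^2/A,\qquad \Sc(\psi)=0 .
\]
Then there is a holomorphic function on $\{|z|<c,\ |w|<c\}$, bounded by $A'$, which equals $\psi$ for $w=\bar z$.
\end{lem}

\begin{proof}
The expression $\Sc(\psi)$ is a rational function of the derivatives of $\psi$ of order at most four. The principal symbol of its linearization is a constant multiple of $(\sum\psi^{\bar ji}\xi_i\bar\xi_j)^2$. This is bounded away from zero for $|\xi|=1$, because the inverse of $(\psi_{i\bar j})$ also has positive definite Hermitian part. So the real and imaginary parts of $\psi$ solve a uniformly elliptic analytic system. The lemma is now the interior analyticity theorem for such systems \cite{Mo,Fr}, whose estimates depend only on the system, the ellipticity bound and the $C^5$ norm of the solution.
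\end{proof}

For the rest of this section $M$ has an asymptotically conical end. The cone is scalar-flat, and therefore real analytic. Let $\varrho$ be the holomorphic extension of its potential $r^2$ to a neighbourhood of the diagonal of $C\times\overline C$, and let $\Omega_C$ be the form defined by the mixed Hessian of $\varrho$.

Let $\phi_\theta$ be the flow of the Reeb field $J_C(r\partial_r)$. It consists of holomorphic isometries, and on $\C^n$ it is multiplication by $e^{i\theta}$. The $(1,0)$ part $E$ of $r\partial_r$ is holomorphic, and $E(r^2)=r^2$. Polarizing this identity gives, for small $t$,
\begin{equation}\label{homog}
\varrho(\phi_tx,y)=e^{it}\varrho(x,y).
\end{equation}
For small $\kappa>0$ and any $\theta\in\R$ put
\begin{gather*}
\Delta_\theta=\{(\phi_\theta y,y):y\in C\},\qquad
\mathcal N_\theta=\{(x,y):\operatorname{dist}(\phi_{-\theta}x,y)<\kappa\, r(y)\},\\
\Omega^\theta=e^{i\theta}(\phi_{-\theta}\times\mathrm{id})^*\Omega_C\quad\text{on }\mathcal N_\theta .
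\end{gather*}
If $|\theta'-\theta|<\kappa$, then $\Delta_{\theta'}\subset\mathcal N_\theta$, and by \eqref{homog} we have $\Omega^{\theta'}=\Omega^\theta$ near $\Delta_{\theta'}$.

Let $\iota_R$ be $\iota$ preceded by the dilation of factor $R$, and let $\Omega_R=R^{-2}(\iota_R\times\iota_R)^*\Omega$. The structures $\iota_R^*J$ converge smoothly to $J_C$ on compact sets. By the Newlander--Nirenberg theorem with parameters, a holomorphic chart of $C$ onto a ball is, after shrinking the ball slightly, a smooth limit of $\iota_R^*J$-holomorphic charts.

We say that $\Omega_R$ \emph{converges} on an open subset of $C\times C$ if near each of its points, in such charts, the coefficients of $\Omega_R$ are holomorphic for large $R$ and converge uniformly. The choice of charts is immaterial, since the transition maps converge.

\begin{theor}\label{rotate}
There is $\kappa>0$ such that, for every $\theta\in\R$, the forms $\Omega_R$ converge to $\Omega^\theta$ on $\mathcal N_\theta$ as $R\to\infty$.
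\end{theor}

\begin{proof}
For each $y$ with $r(y)=1$ choose a holomorphic chart $z_y$ of $C$, centred at $y$, onto the ball of radius $3$. Since $\Sigma$ is compact, we can arrange that on the ball of radius $2$ the function $r^2$ satisfies the first two inequalities of Lemma \ref{analytic} with a constant $A/2$ independent of $y$. Let $c$ be given by the lemma for the constant $A$. Take $\kappa$ so small that $\{|z_y|<c/2\}$ contains the ball of radius $\kappa$ about $y$, for all such $y$.

We claim that if $\Omega_R\to\Omega^\theta$ on \emph{some} neighbourhood of $\Delta_\theta$, then $\Omega_R\to\Omega^\theta$ on all of $\mathcal N_\theta$.

By dilation it is enough to consider the points $(x,y)$ with $r(y)=1$. On the first factor use charts approximating $z_y\circ\phi_{-\theta}$, and on the second factor use charts approximating $z_y$. The compact slice $\{w=\bar z,\ |z|\le2\}$ tends to a subset of $\Delta_\theta$ as $R\to\infty$. So the restriction of $e^{-i\theta}\Omega_R$ to this slice is a closed complex $(1,1)$-form which converges smoothly to $\partial\bar\partial r^2$.

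By the $\partial\bar\partial$-lemma with estimates, these forms have potentials $\psi_R$ on the unit ball with $\psi_R\to r^2$ in $C^5$. By \eqref{polar}, $\Sc(\psi_R)=0$. Lemma \ref{analytic} extends $\psi_R$, with a uniform bound, to $\{|z|,|w|<c\}$. The mixed Hessian of the extension agrees with the meromorphic form $e^{-i\theta}\Omega_R$ on the slice, hence everywhere. By Montel's theorem and the identity principle, the extensions converge to $\varrho$. This proves the claim.

For $\theta=0$ we use the same chart on both factors. The slice is then the diagonal, and the smooth convergence needed in the argument is given by \eqref{AC}. So the theorem holds for $\theta=0$. If it holds for $\theta$, the claim applies to every $\theta'$ with $|\theta'-\theta|<\kappa$. As $\kappa$ does not depend on $\theta$, the theorem follows.
\end{proof}

The forms $\Omega^\theta$ need not agree where their domains overlap, but the forms $\Omega_R$ are single valued. This determines the cone.

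\begin{lem}\label{flatcone}
The K\"ahler cone $C$ is $(\C^n\setminus\{0\},g_0)$.
\end{lem}

\begin{proof}
Suppose that $\phi_\theta(x)=x$. Then $(x,x)\in\Delta_0\cap\Delta_\theta$, so $\Omega^\theta=\Omega_C$ at this point by Theorem \ref{rotate}. This says that $d\phi_\theta$ is multiplication by $e^{i\theta}$ on $T_x^{1,0}C$. Since $\phi_\theta$ preserves $r\partial_r$, we get $e^{i\theta}=1$ and $d\phi_\theta=\mathrm{id}$ at $x$. As $\phi_\theta$ is an isometry, it is the identity.

The Reeb flow of a compact Sasakian manifold has a closed orbit \cite{Ru}. By the previous paragraph, the flow is therefore a free circle action of period $2\pi m$, for some positive integer $m$. Hence $C$ is the complement of the zero section in $L^{-1}$, where $L$ is an ample line bundle on a manifold $B$ of dimension $n-1$. The form $\omega_B=\frac i2\partial\bar\partial\log r^2$ is a K\"ahler form on $B$ in the class $\pi m\,c_1(L)$; see \cite{BG}.

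The scalar curvature of the cone is $r^{-2}(s_B-n(n-1))$. Thus $s_B=n(n-1)$. Integrating over $B$ gives $-K_B\cdot L^{n-2}=nm\,L^{n-1}$, that is,
\[
(K_B+nL)\cdot L^{n-2}=n(1-m)L^{n-1}.
\]
By Mori's cone theorem $K_B+nL$ is nef. So $m=1$, and $K_B+nL$, being nef of degree zero, is numerically trivial. The theorem of Kobayashi and Ochiai \cite{KO} gives $(B,L)=(\CP^{n-1},\mathcal O(1))$.

A cscK metric in a multiple of the anticanonical class is Einstein. So $\omega_B$ is the Fubini--Study form up to an automorphism, and $r^2=|z|^2$ in suitable linear coordinates.
\end{proof}

\section{Asymptotically Euclidean metrics and the classification}\label{sec:class}

We first make the complex structure standard at infinity. Coordinates of this kind are constructed in \cite{HL} under a stronger decay condition. We obtain them as quotients of holomorphic $n$-forms, in the manner of Siu and Yau \cite{SY}.

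\begin{lem}\label{coords}
Let $M$ be a complete K\"ahler manifold with an end satisfying \eqref{AC} for the cone $(\C^n\setminus\{0\},g_0)$. Then $\iota$ can be chosen holomorphic outside a compact set, after decreasing $\tau$.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n$ be the complex coordinates given by $\iota$, and assume $\tau<1$. Let $f$ be one of $1,x_1,\dots,x_n$, and let $e\in\{0,1\}$ be its degree. Put
\[
a=n+e-\tau/2,\qquad v=a\log r^2+r^{-\tau/2}.
\]
For the flat structure, $i\partial\bar\partial v$ is bounded below by a positive multiple of $r^{-2-\tau/2}\omega$ when $r$ is large. Passing to $J$ changes it by $O(r^{-2-\tau})$, so the bound persists. Composing $v$ with a convex function, we obtain a smooth plurisubharmonic function $\tilde v$ on $M$ that equals $v$ far out on the end and is constant off the end.

Let $\alpha$ be the $(n,0)$ part of $f\,dx_1\wedge\dots\wedge dx_n$, cut off so as to be supported where $\tilde v=v$. Then $\bar\partial\alpha=O(r^{e-1-\tau})$, and
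\[
\int_M r^{2+\tau/2}|\bar\partial\alpha|^2e^{-\tilde v}\le\mathrm{const}\int_1^\infty r^{-1-\tau/2}\,dr<\infty .
\]
The $L^2$ estimate for $(n,1)$-forms on complete K\"ahler manifolds \cite[Th\'eor\`eme 4.1]{De} gives $\beta$ with $\bar\partial\beta=\bar\partial\alpha$ and $\int_M|\beta|^2e^{-\tilde v}<\infty$. Interior estimates on annuli yield $\nabla^j\beta=O(r^{e-\tau/2-j})$.

The forms $\sigma_f=\alpha-\beta$ are holomorphic. Far out on the end, the holomorphic functions $z_i=\sigma_{x_i}/\sigma_1$ satisfy $\nabla^j(z_i-x_i)=O(r^{1-\tau/2-j})$. They are the required coordinates.
\end{proof}

We write $z\cdot w=\sum z_iw_i$. The next lemma uses only the end, and not the rest of $M$.

\begin{lem}\label{poly}
Let $g$ be a projectively induced scalar-flat K\"ahler metric on the exterior of a ball in $\C^n$, $n\ge2$, which is asymptotic to $g_0$ in the sense of \eqref{AC}. Then
\[
\omega=\tfrac i2\partial\bar\partial\bigl(|z|^2+\log P(z,\bar z)\bigr),
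\]
where $P(z,w)$ is a polynomial that is real for $w=\bar z$. If $n\ge3$, then $P$ is constant. If $n=2$, the leading homogeneous part of $P$ can be taken to be $(z\cdot w)^k$, for some integer $k\ge0$.
\end{lem}

\begin{proof}
\emph{Step 1: $K$ is entire.}
Choose $a\in H$ such that the section $\langle F,a\rangle$ of $\Phi^*\mathcal O(1)$ is not identically zero. Its divisor has countably many components. By Baire's theorem there is $a'\in H$ such that $\langle F,a'\rangle$ is non-zero and vanishes identically on none of them. The quotient of the two sections extends meromorphically to $\C^n$ by Levi's theorem, so it is a quotient of coprime entire functions. Hence the divisor of $\langle F,a\rangle$ is principal, and $\Phi$ has a global lift $F$.

As in \cite[Theorem 2.2]{ALPZ}, Hartogs' theorem extends $F$ to $\C^n$. The zero set of $F$ is compact and analytic, hence finite. So $K(z,w)=\langle F(z),F(\bar w)\rangle$ is entire.

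No component of $Z=\{K=0\}$ has the form $D\times\C^n$ or $\C^n\times D$, since $F$ would then vanish on a hypersurface. So at a general point of $Z$, a reduced local equation $t$ has $t_z\ne0$ and $t_w\ne0$. It follows that the matrix $G=(\partial_{z_i}\partial_{w_j}\log K)$ has a pole along every component of $Z$.

\medskip\noindent\emph{Step 2: $Z$ is algebraic.}
Let $x\in\C^n$ be a unit vector. For $\sigma\in\C^*$, the point $(z,w)=\sigma(x,\bar x)$ lies on $\Delta_\theta$ with $\theta=2\arg\sigma$. Apply Theorem \ref{rotate}, whose proof involves only the end; here all the forms $\Omega^\theta$ equal $\sum dz_i\wedge dw_i$. We find that, outside a large ball, $G$ is holomorphic on a conical neighbourhood of the complex line $\C(x,\bar x)$, and tends to the identity at infinity. By Step 1, $K$ has no zeros there.

Choose linear coordinates $(\zeta,\zeta')\in\C\times\C^{2n-1}$ in which this line is the $\zeta$-axis. Then
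\[
Z\subset\{|\zeta|\le\mathrm{const}\,(1+|\zeta'|)\}.
\]
So the number $d$ of zeros $\zeta_\nu(\zeta')$ of $K(\cdot,\zeta')$, counted with multiplicity, is finite and constant. By Liouville's theorem, $P=\prod_\nu(\zeta-\zeta_\nu(\zeta'))$ is a polynomial of total degree $d$. Thus $K=Pe^h$ with $h$ entire, and the leading part $Q$ of $P$ does not vanish at $(x,\bar x)$.

The divisor of $K$ determines $P$ up to a constant, so $Q(x,\bar x)\neq0$ for every $x\ne0$. Since $K(\bar w,\bar z)=\overline{K(z,w)}$, we can normalize $P$ to be real for $w=\bar z$, with $Q(x,\bar x)>0$.

\medskip\noindent\emph{Step 3: the exponential factor.}
Along each line $\C(x,\bar x)$, the second derivatives of $\log P$ tend to zero at infinity, and $G$ tends to the identity. So the entire functions $h_{z_iw_j}-\delta_{ij}$ tend to zero along these lines, and therefore vanish on them. In particular they vanish for $w=\bar z$, hence identically. This gives the formula for $\omega$.

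\medskip\noindent\emph{Step 4: the leading part.}
Dilating by $R$ and rescaling, we obtain scalar-flat potentials
\[
|z|^2+R^{-2}\bigl(\log Q(z,\bar z)+o(1)\bigr),
\]
where the error tends to zero smoothly on compact subsets of $\C^n\setminus\{0\}$. The linearization of $\Sc$ at $|z|^2$ is $-\Delta^2$, where $\Delta=\sum\partial_i\part_{\bar i}$. So $\Delta\log Q$ is harmonic on $\R^{2n}\setminus\{0\}$, and it is homogeneous of degree $-2$.

The degrees of non-zero homogeneous harmonic functions are $j$ and $2-2n-j$, with $j\ge0$. Hence $\Delta\log Q=0$ if $n\ge3$, and $\Delta\log Q$ is a multiple of $|z|^{-2}$ if $n=2$.

Write $\log Q=d\log|z|+f$, with $f$ homogeneous of degree zero. The mean of $\Delta f$ over the unit sphere is zero, while $\Delta\log|z|$ is a non-zero multiple of $|z|^{-2}$. For $n\ge3$ this forces $d=0$. For $n=2$ it forces $\Delta f=0$, so $f$ is constant and $Q$ is a multiple of a power of $z\cdot w$.
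\end{proof}

It remains to solve an algebraic problem in dimension two.

\begin{lem}\label{surf}
Let $P(z,w)$ be a polynomial on $\C^2\times\C^2$, real for $w=\bar z$, with leading part $(z\cdot w)^k$, $k\ge1$. Suppose that $\psi=z\cdot w+\log P$ satisfies $\Sc(\psi)=0$. Then, for some $p\in\C^2$,
\[
P=\bigl((z-p)\cdot(w-\bar p)\bigr)^k .
\]
\end{lem}

\begin{proof}
Let $Z=\{P=0\}$. Call a point of $Z$ \emph{good} if a reduced local equation $t$ has $t_z\ne0$ and $t_w\ne0$ there. The leading part of every factor of $P$ is a multiple of a power of $z\cdot w$, so good points are dense in $Z$. We write $\mu$ for the multiplicity of $P$ along $Z$ at a good point.

\medskip\noindent\emph{Step 1: $Z$ is swept out by products of curves.}
Near a good point, absorb a unit into $t$ so that $\psi=\mu\log t$. Put
\[
B=\begin{pmatrix}t&t_w\\ t_z&t_{zw}\end{pmatrix}.
\]
The Schur complement of the entry $t$ is $tG/\mu$. Hence $\det G=\mu^2t^{-3}\det B$, and $G^{-1}$ is $t/\mu$ times the lower right block of $B^{-1}$. If $\det B\ne0$ at our point, then
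\[
\Sc(\psi)=\frac6\mu-\sum G^{ji}\partial_{z_i}\partial_{w_j}\log\det B\longrightarrow\frac6\mu\qquad(t\to0),
\]
which is impossible. So $\det B=0$ on $Z$.

This means that the derivative of $t_z$ along the curve $\{w:t(z,w)=0\}$ is proportional to $t_z$. Locally on $Z$, therefore, the line $\ker t_z$ depends on $z$ alone. Let $x_1(z)$ be a first integral of this line field. On $Z$ it is constant along the curves $w=\mathrm{const}$, so it equals a function $y_1(w)$. We obtain coordinates $(x_1,x_2)$ and $(y_1,y_2)$ on the two factors with
\[
Z=\{x_1=y_1\},\qquad \psi=\mu\log(x_1-y_1)+u,
\]
where $u$ is holomorphic.

Thus each good point lies on a unique germ of a product of curves contained in $Z$, namely $\{x_1=y_1=\mathrm{const}\}$. The two curves lie in slices of $Z$, so they are pieces of irreducible algebraic curves $\ell,\ell'\subset\C^2$, and $\ell\times\ell'\subset Z$. We call $\ell\times\ell'$ a \emph{leaf}.

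\medskip\noindent\emph{Step 2: the geometry of a leaf.}
Write $u_{ij}=u_{x_iy_j}$, $t=x_1-y_1$ and $D=\mu u_{22}+t^2\det(u_{ij})$. Then $\det G=t^{-2}D$. Where $u_{22}\ne0$ we have
\[
G^{11}=\frac{t^2u_{22}}D,\qquad G^{22}=\frac{\mu+t^2u_{11}}D,\qquad G^{12},G^{21}=O(t^2).
\]
Let $\gamma$ be the restriction of $u_{22}$ to the leaf. If $\gamma\not\equiv0$, letting $t\to0$ in $\Sc(\psi)=0$ gives
\begin{equation}\label{leaf}
-\gamma^{-1}\partial_{x_2}\partial_{y_2}\log\gamma=-2/\mu .
\end{equation}
The left side is independent of the coordinates on $\ell$ and $\ell'$.

Let $q$ be the restriction to the leaf of the $\mu$-th derivative of $P$ in a constant $z$-direction transverse to $\ell$ at the good point. It differs from $P/t^\mu$ by a factor depending on $z$ alone. Hence
\[
\gamma=\partial_{x_2}\partial_{y_2}(z\cdot w+\log q).
\]
So $\gamma\,dx_2\wedge dy_2$ is a rational form on the product of the smooth projective models of $\ell$ and $\ell'$. Call a curve in this product \emph{mixed} if it is not a fibre of either projection. The term coming from $\log q$ has poles only along mixed curves. We draw two conclusions from \eqref{leaf}.

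First, \emph{$\ell$ and $\ell'$ are lines whose directions are orthogonal for the bilinear product.} Otherwise $\partial_{x_2}\partial_{y_2}(z\cdot w)\not\equiv0$. Then, for general $y_2$, the function $z\cdot\partial_{y_2}w$ is regular and non-constant on the affine curve $\ell$, so it has a pole at some point at infinity. In a coordinate $x$ centred at that point, $\gamma=x^{-j}\gamma_0$, where $j\ge2$ and $\gamma_0$ is a unit at a general point of $\{x=0\}$. The left side of \eqref{leaf} then tends to $0$ as $x\to0$, a contradiction.

Second, \emph{$q$ vanishes on no mixed curve.} Suppose it vanishes to order $j\ge1$ on such a curve. At a general point, choose coordinates in which the curve is $\{x=y\}$. Then $\gamma=j(x-y)^{-2}+O(1)$, and the left side of \eqref{leaf} tends to $2/j>0$. This is again a contradiction.

\medskip\noindent\emph{Step 3: the family of leaves is compact.}
Pairs $(\ell,\ell')$ of affine lines with orthogonal directions form the total space of $\mathcal O(1)\oplus\mathcal O(1)$ over the line $\CP^1$ of directions of $\ell$. In an affine chart they are
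\[
\ell=\{z_2=\lambda z_1+\alpha\},\qquad \ell'=\{w_1=-\lambda w_2+\beta\}.
\]
Let $\mathcal T$ be the algebraic set of pairs with $\ell\times\ell'\subset Z$.

For a pair in $\mathcal T$, let $z^0\in\ell$ and $w^0\in\ell'$ be the points closest to the origin, and suppose $|w^0|\le|z^0|$. The vector $\bar z^0$ is parallel to $\ell'$, and $z^0\cdot w^0=0$. So the point $(z,w)=(z^0,w^0+\bar z^0)$ lies on $Z$. It has norm at most $\sqrt3\,|z^0|$, and $z\cdot w=|z^0|^2$. On $Z$, however,
\[
|z\cdot w|^k\le\mathrm{const}\,(1+|(z,w)|)^{2k-1}.
\]
Hence $|z^0|$ is bounded. The case $|z^0|\le|w^0|$ is symmetric.

Thus $\mathcal T$ is compact, and so it is finite over $\CP^1$. Near a general direction $\lambda_0$ it is a disjoint union of graphs of holomorphic maps $(\alpha_a(\lambda),\beta_a(\lambda))$, indexed by $a$ in a finite set.

\medskip\noindent\emph{Step 4: there is only one graph.}
Use the coordinates
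\[
x=1/z_1,\qquad y=1/w_2,\qquad \sigma=z_2/z_1,\qquad \sigma'=-w_1/w_2
\]
near $(x,y,\sigma,\sigma')=(0,0,\lambda_0,\lambda_0)$. The $a$-th graph sweeps out the hypersurface
\[
\sigma=\lambda+\alpha_a(\lambda)x,\qquad \sigma'=\lambda-\beta_a(\lambda)y .
\]
Solve each of these equations for $\lambda$ and subtract the two solutions. This gives a smooth equation $t_a$ for the hypersurface.

Since $\lambda_0$ is general, the pair with parameters $(\lambda_0,\alpha_a(\lambda_0),\beta_a(\lambda_0))$ passes through good points, so it is a leaf. On this leaf, for $b\neq a$,
\[
t_b=(\alpha_a-\alpha_b)x+(\beta_a-\beta_b)y+O(|x|^2+|y|^2),
\]
with coefficients evaluated at $\lambda_0$. If both coefficients were non-zero, $t_b$ would vanish on a mixed curve in the leaf. Along that curve two branches of $Z$ meet, so $P$ has multiplicity greater than $\mu$, and $q=0$. This contradicts Step 2.

So any two of the points $(\alpha_a(\lambda_0),\beta_a(\lambda_0))$ share a coordinate. It follows that either all the $\alpha_a(\lambda_0)$ are equal or all the $\beta_a(\lambda_0)$ are equal.

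Since $P$ is real for $w=\bar z$, the set $\mathcal T$ is invariant under $(\ell,\ell')\mapsto(\overline{\ell'},\overline{\ell})$. So, for a general direction, the number of distinct lines $\ell$ equals the number of distinct lines $\ell'$. Both numbers are therefore one.

\medskip\noindent\emph{Step 5: conclusion.}
The one-dimensional part of $\mathcal T$ is thus a holomorphic section of $\mathcal O(1)\oplus\mathcal O(1)$. Equivalently, all the lines $\ell$ pass through one point $p$, and all the lines $\ell'$ pass through one point $p'$. Hence $Z=\{(z-p)\cdot(w-p')=0\}$, and reality gives $p'=\bar p$. The lemma follows by comparing leading parts.
\end{proof}

\begin{proof}[Proof of 2) of Theorem \ref{main}]
By Lemmas \ref{flatcone} and \ref{coords}, the end is the exterior of a ball in $\C^n$, with a metric asymptotic to $g_0$. By Lemmas \ref{poly} and \ref{surf}, this metric is $g_0$ or, after a translation, $g_{k,BS}$.

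Let $X$ be the corresponding model (2a) or (2b). Both $X$ and $M$ are complete and real analytic, and $X$ is simply connected. So the local holomorphic isometry extends to a covering $\pi\colon X\to M$. By Calabi's rigidity theorem \cite{Ca}, $\Phi\circ\pi$ is congruent to the standard immersion of $X$. The components of the latter are non-zero multiples of the monomials of degree at least $k$, with $k=0$ in the flat case. It is injective on $X$, so $\pi$ is injective.
\end{proof}

\section{Fast curvature decay and examples}\label{sec:decay}

To reduce part 3) to part 2), we show that the immersion prevents collapsing. Recall that the Ricci form of a cscK metric is harmonic, so that $\Delta\Ric=\Rm*\Ric$. Together with the equation for $g$ in harmonic coordinates, this is an elliptic system. A bound on the curvature therefore gives interior bounds on all derivatives of $g$ in such coordinates; see \cite{TV}.

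\begin{lem}\label{noncollapse}
Under the hypotheses of 3) of Theorem \ref{main}, there is $c'>0$ such that the injectivity radius at $x$ is at least $c'd(x)$ whenever $d(x)$ is large.
\end{lem}

\begin{proof}
Let $x_\nu$ be any sequence with $R_\nu=d(x_\nu)\to\infty$. Pull back $R_\nu^{-2}g$ by the exponential map at $x_\nu$ to the ball of radius $1/2$. The curvature of these metrics tends to zero. After passing to a subsequence, they converge smoothly to the flat metric on a smaller ball, and so do the complex structures. On a ball of fixed radius we therefore have holomorphic coordinates $z$ centred at the origin, and scalar-flat potentials $\psi_\nu\to|z|^2$ in $C^5$.

By Lemma \ref{analytic} and Montel's theorem, the $\psi_\nu$ extend to $\{|z|,|w|<c\}$ and converge there to $z\cdot w$. The constant $c$ does not depend on the sequence. For a suitable lift of $\Phi\circ\exp$ we have $K=\exp(R_\nu^2\psi_\nu)$ on this set. For $|a|,|b|<c/2$, Calabi's diastasis is then given by
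\[
R_\nu^{-2}\log\frac{K(a,\bar a)K(b,\bar b)}{|K(a,\bar b)|^2}
=\int_0^1\!\!\int_0^1\sum_{i,j}(\psi_\nu)_{z_iw_j}(a+tv,\bar a+t'\bar v)\,v_i\bar v_j\,dt\,dt',
\]
where $v=b-a$. For large $\nu$ the right side is at least $|v|^2/2$. The left side vanishes if $a$ and $b$ have the same image in $\CP^N$.

So the exponential map is injective on a ball whose radius is a fixed multiple of $R_\nu$. As the sequence was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of 3) of Theorem \ref{main}]
By Lemma \ref{noncollapse}, every end of $M$ has at least Euclidean volume growth. We use the theorem of Bando, Kasue and Nakajima \cite[Theorem 1.1]{BKN}, whose proof takes place on a single end. It states that an end of real dimension $m\ge3$, with $|\Rm|=O(d^{-2-\varepsilon})$ and Euclidean volume growth, is ALE of some order $\tau>0$. That is, it is diffeomorphic to the exterior of a ball in $\R^m/\Gamma$, with $\Gamma\subset O(m)$ finite and acting freely off the origin, and $g-g_0=O(r^{-\tau})$ in the scaled $C^{1,\alpha}$ sense.

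The coordinates constructed there are harmonic. After decreasing $\tau$ if necessary, the elliptic system recalled above gives the corresponding decay of all derivatives of $g-g_0$.

Since $J$ is parallel, its coefficients have derivatives of size $O(r^{-1-\tau})$. So $J$ converges, at the rate required in \eqref{AC}, to a constant $\Gamma$-invariant orthogonal complex structure. The end is therefore asymptotically conical, and part 2) applies.
\end{proof}

We close with examples showing that a condition at infinity cannot be omitted. Products of projectively induced metrics are projectively induced, by the Segre embedding.

\begin{example}
The manifolds $(\CP^1\times\C\mathrm H^1,\ kg_{FS}+kg_{hyp})$ and $(\widetilde{\C}^2\times\C,\ g_{k,BS}+g_0)$ are complete, scalar-flat and projectively induced. The curvature of the second one decays in all directions except along the flat factor.
\end{example}

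\begin{example}
For positive integers $m$ and $k$, let
\[
M_m=\Bigl\{(v,[h])\in\C^{m+1}\times\CP^m:\ \sum v_ih_i=0\Bigr\},
\]
with the metric induced by $g_0+kg_{FS}$. It is complete and projectively induced, and $M_1=\widetilde{\C}^2$.

In the chart $h=(1,\zeta)$, $v=(-\zeta\cdot u,u)$, one finds
\[
\det g=k^{m-1}(k+|v|^2)(1+|\zeta|^2)^{-m}.
\]
By $U(m+1)$-invariance it suffices to compute the scalar curvature at $\zeta=0$. There the metric is block diagonal, with blocks $\delta_{ij}$ in $u$ and $k\delta_{ij}+u_i\bar u_j$ in $\zeta$. Hence
\[
s=m\Bigl(\frac{m-1}k+\frac1{k+|v|^2}\Bigr)-\frac m{k+|v|^2}=\frac{m(m-1)}k .
\]
The manifold $M_m$ is not homogeneous, since $\{v=0\}$ is its only compact irreducible subvariety of dimension $m$. So for $m\ge2$ we obtain non-compact, non-homogeneous, projectively induced cscK metrics of positive scalar curvature. By \cite{ALPZ}, this cannot happen for radial metrics.
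\end{example}

\begin{thebibliography}{99}

\bibitem{ALL} C. Arezzo, C. Li, A. Loi, \emph{Gromov--Hausdorff limits and holomorphic isometries}, arXiv preprint.

\bibitem{ALPZ} C. Arezzo, A. Loi, G. Placini, M. Zedda, \emph{Radial projectively induced canonical K\"ahler metrics: rigidity and classification}, arXiv preprint, September 2026.

\bibitem{BKN} S. Bando, A. Kasue, H. Nakajima, \emph{On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent. Math. 97 (1989), 313--349.

\bibitem{BG} C. P. Boyer, K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem{Ca} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953), 1--23.

\bibitem{CS} D. M. J. Calderbank, M. A. Singer, \emph{Einstein metrics and complex singularities}, Invent. Math. 156 (2004), 405--443.

\bibitem{De} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.

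\bibitem{Fr} A. Friedman, \emph{On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations}, J. Math. Mech. 7 (1958), 43--59.

\bibitem{HL} H.-J. Hein, C. LeBrun, \emph{Mass in K\"ahler geometry}, Comm. Math. Phys. 347 (2016), 183--221.

\bibitem{Hu1} D. Hulin, \emph{Sous-vari\'et\'es complexes d'Einstein de l'espace projectif}, Bull. Soc. Math. France 124 (1996), 277--298.

\bibitem{Hu2} D. Hulin, \emph{K\"ahler--Einstein metrics and projective embeddings}, J. Geom. Anal. 10 (2000), 525--528.

\bibitem{KO} S. Kobayashi, T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem{Kr} P. B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. 29 (1989), 665--683.

\bibitem{Le} C. LeBrun, \emph{Counter-examples to the generalized positive action conjecture}, Comm. Math. Phys. 118 (1988), 591--596.

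\bibitem{CL} A. Loi, M. Caib\u{a}r, \emph{Projectively induced K\"ahler--Einstein surfaces}, arXiv:2609.22832.

\bibitem{LSZ1} A. Loi, F. Salis, F. Zuddas, \emph{Two conjectures on Ricci-flat K\"ahler metrics}, Math. Z. 290 (2018), 599--613.

\bibitem{LSZ2} A. Loi, F. Salis, F. Zuddas, \emph{Extremal K\"ahler metrics induced by finite or infinite-dimensional complex space forms}, J. Geom. Anal. 31 (2021), 7842--7865.

\bibitem{LZ11} A. Loi, M. Zedda, \emph{K\"ahler--Einstein submanifolds of the infinite dimensional projective space}, Math. Ann. 350 (2011), 145--154.

\bibitem{LZ} A. Loi, M. Zedda, \emph{K\"ahler immersions of K\"ahler manifolds into complex space forms}, Lecture Notes of the Unione Matematica Italiana 23, Springer, 2018.

\bibitem{LZZ} A. Loi, M. Zedda, F. Zuddas, \emph{Ricci flat Calabi's metric is not projectively induced}, Tohoku Math. J. 73 (2021), 29--37.

\bibitem{Mo} C. B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. 80 (1958), 198--218.

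\bibitem{Ru} P. Rukimbira, \emph{Topology and closed characteristics of K-contact manifolds}, Bull. Belg. Math. Soc. Simon Stevin 2 (1995), 349--356.

\bibitem{SY} Y.-T. Siu, S.-T. Yau, \emph{Complete K\"ahler manifolds with nonpositive curvature of faster than quadratic decay}, Ann. of Math. 105 (1977), 225--264.

\bibitem{TV} G. Tian, J. Viaclovsky, \emph{Bach-flat asymptotically locally Euclidean metrics}, Invent. Math. 160 (2005), 357--415.

\bibitem{Ze} M. Zedda, \emph{Stenzel's Ricci-flat K\"ahler metrics are not projectively induced}, arXiv:1901.03129.

\end{thebibliography}

\end{document}
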